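\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\In}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\sG}{\mathscr G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\T}{\mathsf T}

\title{The optimal degree of estimation in planted dense subhypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponent of the polynomial degree needed to estimate a planted dense subhypergraph throughout the possible-but-hard regime. Suppose that an $r$-uniform hypergraph has edge density $n^{-b}$, except on a hidden set of about $n^\xi$ vertices where the density is $n^{-a}$, with $a<b$. In the hard regime, polynomials of degree $n^\delta$ are asymptotically useless for $\delta<\delta_\star$ and recover the hidden set exactly for $\delta>\delta_\star$, where
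\[
\delta_\star=\frac{a-b\xi}{(r-1)(1-\xi)+a-b}.
\]
This strengthens the lower bounds of Fu and Sohn (2026) for both large and small planted sets. It also shows that the degree $\lambda^{-2/(r-1)}$ which they expected to be optimal, $\lambda$ being the signal strength per edge, is too small by a polynomial factor away from the critical line. When the two densities are within a factor of two and the signal-to-noise ratio is polynomially small, we find the optimal degree up to constants: it is $\lambda^{-2/(r-1)}(\log n)^{r/(r-1)}$. The results are new also for graphs. The lower bounds come from an explicit dual certificate that accommodates conditioning at no cost. The upper bounds come from polynomial approximations of subexponential-time searches.
\end{abstract}

\section{Introduction}

Many planted problems have a range of parameters in which exhaustive search finds the signal but no efficient algorithm is known. Once the boundary of this range has been located, it remains to understand how the difficulty grows inside it. We study this question for the following model.

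\begin{itemize}
\item \textbf{Planted dense subhypergraph}: Fix $r\ge2$, and let $0<\rho<1$ and $0<q_0<q_1\le1$. The signal $\theta\in\{0,1\}^n$ has i.i.d.\ $\Ber(\rho)$ entries, and $S=\{i:\theta_i=1\}$ is the planted set. Given $\theta$, the observations $Y_e$, $e\in\binom{[n]}r$, are independent, with law $\Ber(q_1)$ if $e\subseteq S$ and $\Ber(q_0)$ otherwise.
\end{itemize}

The parameters are known and may depend on $n$. We write
\[
h=r-1,\qquad \lambda=\frac{q_1-q_0}{\sqrt{q_0(1-q_0)}},\qquad \SNR=\frac{e\,(n\rho^2)^h\lambda^2}{(r-2)!}.
\]
Building on \cite{SW22,SW25}, Fu and Sohn \cite{FS26} located the threshold for low-degree estimation. It is $\SNR=1$ for large planted sets, and it is the log-density threshold of \cite{BCCFV10} for small ones. On the hard side they ruled out degrees up to order $\lambda^{-2/h}$ in the first case, and up to $n^\delta$ for some small $\delta>0$ in the second. This leaves the following question.
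\begin{quote}
\emph{At a given point of the hard regime, what degree is necessary and sufficient for estimation?}
\end{quote}

\subsection{Low-degree estimation framework}

Following Schramm and Wein \cite{SW22}, define
\[
\MMSE_{\le D}=\inf_{\deg f\le D}\E[(f(Y)-\theta_1)^2],\qquad
\Corr_{\le D}=\sup_{\deg f\le D}\frac{\E[f(Y)\theta_1]}{\sqrt{\rho\,\E[f(Y)^2]}},
\]
where $f$ ranges over real polynomials. Optimizing the scale of $f$ gives $\MMSE_{\le D}=(1-\Corr_{\le D}^2)\rho$. Thus $\Corr_{\le D}=o(1)$ means that degree $D$ does asymptotically no better than a constant, while $\MMSE_{\le D}=o(\rho)$ means strong recovery. Degree $n^\delta$ is commonly used as a proxy for running time $\exp(n^{\delta+o(1)})$; see \cite{Wein25} for the scope of this heuristic. None of our proofs relies on it.

\subsection{Our contributions}

We work in the scaling
\begin{equation}\label{eq:scaling}
\rho=n^{\xi-1+o(1)},\qquad q_0=n^{-b+o(1)}\le\tfrac12,\qquad q_1-q_0=n^{-a+o(1)},
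\end{equation}
with fixed $0<\xi<1$, $a>0$ and $b\ge0$. For $a<b$ this gives $q_1=n^{-a+o(1)}$, as in \cite{FS26}. Estimation is impossible if $\max\{a,2a-b\}>h\xi$. When $\max\{a,2a-b\}<h\xi$, define
\begin{equation}\label{eq:delta}
\delta_\star=\begin{cases}
0,& a\le b\xi,\\[2pt]
\dfrac{a-b\xi}{h(1-\xi)+a-b},& b\xi<a<b,\\[8pt]
(2a-b)/h,& a\ge b.
\end{cases}
\end{equation}
In the middle case $b\xi<a<h\xi$, so $b-a<b(1-\xi)<h(1-\xi)$ and the denominator is positive.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
Below the threshold $\SNR=1$, the degree needed for estimation is $n^{\delta_\star+o(1)}$. Polynomials of smaller exponent achieve vanishing correlation, and polynomials of larger exponent recover $S$ exactly.
\end{theorem}

For example, take $r=2$, $\xi=b=1/2$ and $a=1/4+\eps$ with $0<\eps<1/4$. These are the parameters singled out in \cite{BCCFV10} as the barrier for approximating densest $k$-subgraph. The bound $\lambda^{-2}$ of \cite{SW25,FS26} has exponent $2\eps$, whereas the true exponent is $4\eps/(1+4\eps)$.

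\section{Main results}\label{sec:results}

\subsection{The degree exponent}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:scaling} and $\max\{a,2a-b\}<h\xi$. Fix $\eps,\delta>0$. The following hold for large $n$.
\begin{enumerate}
\item[(a)] If $\SNR\le1-\eps$ and $\delta<\delta_\star$, then $\Corr_{\le n^\delta}\le n^{-\Omega(1)}$.
\item[(b)] If $\delta>\delta_\star$, then $\MMSE_{\le n^\delta}\le n^{-2}$. Moreover, a randomized algorithm running in time $\exp(n^\delta)$ outputs $S$ with probability $1-O(n^{-2})$.
\end{enumerate}
\end{theorem}

Rounding the polynomial of part (b) at every vertex also recovers $S$ with high probability. Part (a) follows from a bound valid for all parameters. For a hypergraph $\beta$, let $V_\beta=V(\beta)\cup\{1\}$. Let $\sG$ consist of the empty hypergraph and the connected hypergraphs on $[n]$ that contain vertex $1$, and let $\sG_D=\{\beta\in\sG:|\beta|\le D\}$. Put
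\[
p=\frac{q_1-q_0}{1-q_0},\qquad \gamma=\frac{q_1-q_0}{q_0},\qquad \omega=\frac{\rho}{1-\rho},
\]
so that $p\gamma=\lambda^2$.

\begin{theorem}\label{thm:general}
For all $n,D,\rho,q_0,q_1$,
\begin{equation}\label{eq:master}
\Corr_{\le D}^2\le\sum_{\beta\in\sG_D}\rho^{|V_\beta|-1}p^{|\beta|}\min\big\{1,\ \omega^{|V_\beta|}\gamma^{|\beta|}\big\}.
\end{equation}
In particular, $\Corr_{\le D}^2\le e^{1/h}\omega^t$ for every $t\in[0,1]$ such that
\begin{equation}\label{eq:tcond}
\big(e^{1/h}n\rho\,\omega^t+hD+1\big)^h\,p\gamma^t\le(r-2)!\,.
\end{equation}
\end{theorem}

\paragraph{Discussion}
At $t=1$, condition \eqref{eq:tcond} reads
\begin{equation}\label{eq:t1}
\frac{\SNR^{1/h}}{1-\rho}+(hD+1)\Big(\frac{\lambda^2}{(r-2)!}\Big)^{1/h}\le1.
\end{equation}
This recovers the sharp-threshold lower bound of \cite{FS26}, and of \cite{SW25} for $r=2$, with explicit constants. The gain comes from $t<1$. In \cite[Section 2.1]{FS26} the degree $\lambda^{-2/h}=n^{(2a-b)/h+o(1)}$ is expected to be optimal. Theorem~\ref{thm:main} confirms this exponent when $a\ge b$, and on the critical line $h(2\xi-1)=2a-b$. It refutes it when $b\xi<a<b$ and $\SNR\le n^{-\Omega(1)}$, because then $\delta_\star>(2a-b)/h$ by \eqref{eq:gap}. For $\xi\le1/2$ and $b\xi<a<b$, the hypothesis on $\SNR$ holds automatically. So $\delta_\star$ is also the optimal exponent in \cite[Theorem 1.2]{FS26}.

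Earlier low-degree estimation bounds for this model appear in \cite{SW22,LZ22,SW25}. Li \cite{Li26} derives a running-time lower bound $\exp(\widetilde\Omega(\lambda^{-2}))$ for $r=2$ from a low-degree conjecture. Lower bounds for detection and for sum-of-squares are in \cite{DMW25} and \cite{JPRX23}. On the algorithmic side, Bhaskara et al.\ \cite{BCCFV10} solve the graph example above, in its detection form, in time $2^{n^{O(\eps)}}$. Our search procedure for $a<b$ is built on their ideas. The main content of Theorem~\ref{thm:main}(b) is that a polynomial of matching degree succeeds, which does not follow from the existence of an algorithm.

The theorem completes the phase diagram in the following sense. If $\SNR\ge1+\eps$ and $b\xi<a<h\xi$, then $b<h$, and degree $O(\log n)$ gives strong recovery by \cite[Section 2.1]{FS26}. If $\max\{a,2a-b\}>h\xi$, no estimator has nontrivial correlation. Indeed, given $(\theta_i)_{i\ge2}$, the value of $\theta_1$ affects $N$ edges, where $\E N\le(n\rho)^h$. By coupling and by Pinsker's inequality, the two conditional laws of $Y$ given $\theta_1$ are at total variation distance at most $\min\{(q_1-q_0)\E N,\lambda\sqrt{\E N}\}=o(1)$. Hence $\hat\theta=\E[\theta_1\mid Y]$ satisfies
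\[
\E[\hat\theta^2]=\rho\,\E[\hat\theta\mid\theta_1=1]\le\rho\,(\omega+o(1))=o(\rho).
\]

\subsection{Comparable densities}

\begin{theorem}\label{thm:weak}
Assume \eqref{eq:scaling}, $q_1\le2q_0$ and $2a-b<h\xi$. Fix $\eps>0$ and let $D_\star=\lambda^{-2/h}(\log n)^{r/h}$. There are constants $c=c(r,\xi,\eps)>0$ and $C=C(r)$ such that the following hold for large $n$.
\begin{enumerate}
\item[(a)] If $\SNR\le n^{-\eps}$, then $\Corr_{\le cD_\star}\le n^{-\Omega(1)}$.
\item[(b)] $\MMSE_{\le CD_\star}\le n^{-2}$. Moreover, a randomized algorithm running in time $\exp(O(D_\star))$ outputs $S$ with probability $1-O(n^{-2})$.
\end{enumerate}
\end{theorem}

\paragraph{Discussion}
Running times $\exp(\widetilde O(\lambda^{-2/h}))$ are known in this regime and its Gaussian analogues \cite{DKWB,CdO21,SW25}. Theorem~\ref{thm:weak} adds a polynomial estimator and a lower bound that matches it, logarithms included.

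Some questions remain. For $a<b$ our bounds agree only up to a factor $n^{o(1)}$. For $q_1\le2q_0$ and constant $\SNR<1$, they agree up to a factor $O((\log n)^{r/h})$. We do not settle the boundary cases $\SNR\to1$ and $\max\{a,2a-b\}=h\xi$, and we do not treat the tensor PCA models of \cite{FS26}.

\section{Proof techniques}

\subsection{Conditioning inside the dual certificate}

We use the duality method of Sohn and Wein \cite{SW25}. If a random variable $v$ satisfies $\E[vf(Y)]=\E[\theta_1f(Y)]$ whenever $\deg f\le D$, then $\rho\,\Corr_{\le D}^2\le\E[v^2]$ by Cauchy--Schwarz. The certificate of \cite{SW25,FS26} has one term for each $\beta\in\sG_D$, and its norm is inflated by dense $\beta$ that rarely occur. Following \cite{DMW25}, Fu and Sohn condition on the absence of such $\beta$. Their certificate then acquires terms indexed by disconnected hypergraphs, which they control by a recursion.

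We instead give the term of $\beta$ a \emph{random} coefficient: the conditional probability of the good event together with the presence of $\beta$, given the signal away from $\beta$. Then no disconnected terms arise, and each $\beta$ costs the smaller of a first-moment and a second-moment contribution. Certificates with random coefficients were used for the spiked Wigner model in \cite{FJSW26}, with a different construction.

\subsection{From exhaustive search to polynomials}

Here is a heuristic for $\delta_\star$ when $a<b$. Consider subhypergraphs with $n^\kappa$ vertices and $\tau$ edges per vertex. Their expected number has exponent $\xi-\kappa-\tau(a-h\kappa)$ per vertex in the planted part, and $1-\kappa-\tau(b-h\kappa)$ in the background. Both vanish at $\kappa=\delta_\star$ and $\tau=(1-\xi)/(b-a)$. So $n^{\delta_\star}$ is the size at which the planted part begins to contain something that the background does not.

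Counts of such large subhypergraphs need not concentrate, so we approximate an indicator instead. We restrict the search to a pool containing about $n^{\delta_\star}$ planted vertices. We then truncate an inclusion--exclusion expansion twice, first in the vertices of the pool and then in the edges. Such truncations are a classical tool for Boolean formulas; see e.g.\ \cite{LN90}. For comparable densities we truncate a noise-smoothed Fourier expansion instead.

\medskip\noindent\textbf{Notations.}
Hypergraphs are identified with their edge sets, $|\alpha|$ is the number of edges, and $Y^\alpha=\prod_{e\in\alpha}Y_e$. We write $\|\cdot\|$ for the $L^2$ norm under the model. In statements made under \eqref{eq:scaling}, $n$ is sufficiently large.

\subsection*{Organization}
Section~\ref{sec:lower} proves Theorem~\ref{thm:general} and both lower bounds. Section~\ref{sec:upper} proves the upper bounds.

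\section{Estimation lower bounds}\label{sec:lower}

\subsection{Construction of the dual certificate}

Let $\zeta_e\sim\Ber(p)$ and $Z_e\sim\Ber(q_0)$ be independent of each other and of $\theta$. Set
\[
X_e=\zeta_e\prod_{i\in e}\theta_i,\qquad Y_e=\max\{X_e,Z_e\}.
\]
Since $1-(1-p)(1-q_0)=q_1$, this realizes the model. The functions $\phi_\alpha=\prod_{e\in\alpha}\frac{Y_e-q_0}{1-q_0}$ with $|\alpha|\le D$ span the polynomials of degree at most $D$ in $Y$, and $\E[\phi_\alpha\mid\theta,\zeta]=X^\alpha$.

Let $\cE\subseteq\{\theta_1=1\}$ be any event determined by $(\theta,\zeta)$. For $\beta\in\sG_D$, let $\cF_\beta$ be the $\sigma$-field generated by the $\theta_i$ with $i\notin V_\beta$ and the $\zeta_e$ with $e\cap V_\beta=\emptyset$. Define
\[
w_\beta=\E[\In_\cE X^\beta\mid\cF_\beta],\qquad
u=\sum_{\beta\in\sG_D}w_\beta\prod_{i\in V_\beta}\frac{1-\theta_i}{1-\rho}\prod_{e\in\beta}\frac{Z_e-q_0}{q_0}.
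\]

\begin{lemma}\label{lem:cert}
We have $\E[uf(Y)]=\E[\In_\cE f(Y)]$ whenever $\deg f\le D$, and
\[
\E[u^2]=\sum_{\beta\in\sG_D}\E[w_\beta^2]\,(1-\rho)^{-|V_\beta|}\Big(\frac{1-q_0}{q_0}\Big)^{|\beta|}.
\]
\end{lemma}

\begin{proof}
Fix $\alpha$ with $|\alpha|\le D$, and multiply the term of $u$ indexed by $\beta$ by $\phi_\alpha$. The product vanishes unless $\theta=0$ on $V_\beta$, in which case $X_e=0$ for every $e$ that meets $V_\beta$. Now average over $Z$. An edge of $\beta\setminus\alpha$ contributes $0$. An edge of $\alpha\cap\beta$ contributes $1$. An edge of $\alpha\setminus\beta$ contributes $X_e$, which is $0$ if $e$ meets $V_\beta$.

Hence only one $\beta$ survives: the component of vertex $1$ in $\alpha$, understood as empty if $1\notin V(\alpha)$. For this $\beta$, both $w_\beta$ and $X^{\alpha\setminus\beta}$ are $\cF_\beta$-measurable, and so are independent of $(\theta_i)_{i\in V_\beta}$. Therefore
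\[
\E[u\phi_\alpha]=\E[w_\beta X^{\alpha\setminus\beta}]=\E[\In_\cE X^\alpha]=\E[\In_\cE\phi_\alpha].
\]
Given $(\theta,\zeta)$, the terms of $u$ are orthogonal, being distinct monomials in the centered variables $Z_e-q_0$. The formula for $\E[u^2]$ follows from this and the same independence.
\end{proof}

\subsection{Counting connected hypergraphs}

\begin{lemma}\label{lem:count}
Let $x,y>0$ and $k,L\ge1$ satisfy $y(nxL+k)^h\le h!\log L$. Then
\[
\sum_{\beta\in\sG:\ |V_\beta|\le k}x^{|V_\beta|-1}y^{|\beta|}\le L.
\]
\end{lemma}

\begin{proof}
For $R\subseteq W\subseteq[n]$, let $\Xi(W,R)=\sum_\beta x^{|V(\beta)\setminus R|}y^{|\beta|}$. Here $\beta$ ranges over hypergraphs on $W$ such that every component meets $R$ and $|V(\beta)\cup R|\le k$. We show by induction on $|W|$ that $\Xi(W,R)\le L^{|R|}$. The lemma is the case $W=[n]$, $R=\{1\}$.

If $R=\emptyset$, only the empty hypergraph contributes. Otherwise pick $v\in R$, and let $\sigma$ be the set of edges of $\beta$ through $v$. Then $\beta\setminus\sigma$ is counted by $\Xi(W\setminus\{v\},R')$, where $R'=(R\cup V(\sigma))\setminus\{v\}$. By induction,
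\[
\Xi(W,R)\le L^{|R|-1}\sum_\sigma y^{|\sigma|}(xL)^{|V(\sigma)\setminus R|},
\]
where the sum is over sets $\sigma$ of edges through $v$ with $|R\cup V(\sigma)|\le k$.

List the $j$ edges of $\sigma$ in any of their $j!$ orders. Besides $v$, each edge has some number $i$ of vertices that lie neither in $R$ nor in an earlier edge. Its other $h-i$ vertices come from a known set of size at most $k$. The choice of each edge thus has total weight at most
\[
y\sum_{i=0}^h\frac{(nxL)^i}{i!}\frac{k^{h-i}}{(h-i)!}=\frac{y(nxL+k)^h}{h!}\le\log L.
\]
The sum over $\sigma$ is therefore at most $\sum_j(\log L)^j/j!=L$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Call $\beta\in\sG_D$ \emph{bad} if $\omega^{|V_\beta|}\gamma^{|\beta|}>1$, and \emph{good} otherwise. Let $\cE$ be the event that $\theta_1=1$ and $X$ contains no bad $\beta$. Then $w_\beta=0$ for bad $\beta$. For every $\beta$,
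\[
0\le w_\beta\le\E[\theta_1X^\beta\mid\cF_\beta]=\rho^{|V_\beta|}p^{|\beta|}.
\]
By Lemma~\ref{lem:cert}, the variable $v=u+(\theta_1-\In_\cE)$ satisfies $\E[vf(Y)]=\E[\theta_1f(Y)]$ whenever $\deg f\le D$. Its first summand vanishes when $\theta_1=1$, and its second vanishes when $\theta_1=0$. Using $p(1-q_0)/q_0=\gamma$ and a union bound, we get
\[
\rho\,\Corr_{\le D}^2\le\E[u^2]+\Pb(\theta_1=1,\cE^c)
\le\sum_{\beta\text{ good}}\rho^{|V_\beta|}p^{|\beta|}\omega^{|V_\beta|}\gamma^{|\beta|}+\sum_{\beta\text{ bad}}\rho^{|V_\beta|}p^{|\beta|}.
\]
This is \eqref{eq:master}. Since $\min\{1,z\}\le z^t$ for $t\in[0,1]$, it implies
\begin{equation}\label{eq:interp}
\Corr_{\le D}^2\le\omega^t\sum_{\beta\in\sG_D}(\rho\omega^t)^{|V_\beta|-1}(p\gamma^t)^{|\beta|}.
\end{equation}
Every $\beta\in\sG_D$ has $|V_\beta|\le hD+1$. Apply Lemma~\ref{lem:count} with $k=hD+1$ and $L=e^{1/h}$, for which $h!\log L=(r-2)!$.
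\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $D\le n^\delta$. If $\delta_\star=(2a-b)/h$, then $(hD+1)^h\lambda^2\to0$. So \eqref{eq:t1} holds and $\Corr_{\le D}^2=O(\rho)$. This covers $a\ge b$.

Now let $b\xi<a<b$, and define
\[
t_\star=\frac{h\xi-a}{h(1-\xi)+a-b}>0.
\]
The assumption $\SNR\le1$ gives $h(2\xi-1)+b-2a\le0$, that is, $t_\star\le1$. Direct substitution shows that
\begin{equation}\label{eq:gap}
\delta_\star=\frac{a-t_\star(b-a)}h=\frac{2a-b}h+\frac{(1-t_\star)(b-a)}h.
\end{equation}
The case $t_\star=1$ was treated above. Otherwise choose $t\in(t_\star,1)$ with $h\delta<a-t(b-a)$. Since $p\gamma^t=n^{-a+t(b-a)+o(1)}$, we have $(hD+1)^hp\gamma^t\to0$. Also,
\[
(n\rho\omega^t)^hp\gamma^t=n^{(t_\star-t)(h(1-\xi)+a-b)+o(1)}\to0.
\]
Thus \eqref{eq:tcond} holds, and $\Corr_{\le D}^2=O(\rho^t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}(a)]
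Put $\sigma=\min\{\eps/(3h),(1-\xi)/2\}$, $L=n^\sigma$, $x=\rho\omega$ and $K=\frac12(\sigma\lambda^{-2}\log n)^{1/h}$. Since $q_1\le2q_0$, we have $a\ge b$, and so $K\to\infty$. The bound on $\SNR$ gives $nxL^2\le K$. We use \eqref{eq:interp} with $t=1$, and we assume $D\le\sigma K\log n/(2h)$, which is a constant multiple of $D_\star$.

As $\lambda^2(2K)^h=\log L$, Lemma~\ref{lem:count} shows that the terms with $|V_\beta|\le K$ sum to at most $L$. For an integer $k>K$, let $z=(k/K)^h$. The lemma applies to $(xL,\lambda^2/z,k,L)$, because $(\lambda^2/z)(2k)^h=\log L$. Hence
\[
\sum_{\beta\in\sG_D:\ |V_\beta|=k}x^{k-1}\lambda^{2|\beta|}\le z^DL^{1-k}\cdot L\le e^{hDk/K}L^{2-k}\le L^{2-k/2}.
\]
Summing over $k>K$ gives $\Corr_{\le D}^2\le\omega(L+1)=n^{-\Omega(1)}$.
\end{proof}

\section{Estimation upper bounds}\label{sec:upper}

\subsection{Polynomially separated densities}\label{sec:strong}

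We prove Theorem~\ref{thm:main}(b) for $a<b$. Thus $q_1=n^{-a+o(1)}$ and $a<h\xi$.

\subsubsection{Constructing the estimator}

Let $\tau_0=(1-\xi)/(b-a)$. The function $\kappa(\tau)=(a\tau-\xi)/(h\tau-1)$ increases on $(1/h,\infty)$ with limit $a/h$. It equals $\delta_\star$ at $\tau=\max\{\tau_0,\xi/a\}$, and this point exceeds $1/h$. So we may fix a fraction $\tau=m/d$ in lowest terms such that
\[
\tau>\max\{\tau_0,1/h\},\qquad 0<\kappa:=\kappa(\tau)<\min\{\delta,a/h\}.
\]
Put $\nu=a-h\kappa>0$, so that $\xi-\kappa=\tau\nu$. For fixed $\sigma,j,l$ we then have
\begin{equation}\label{eq:exp}
(n\rho)^j\,q_1^l\,(n^{\kappa+\sigma})^{hl-j}=n^{\nu(\tau j-l)+\sigma(hl-j)+o(1)}.
\end{equation}

The next lemma is a hypergraph version of the caterpillars of \cite{BCCFV10}. A \emph{hypertree} is a hypergraph whose vertex--edge incidence graph is a tree. Any $l\ge1$ of its edges span at least $hl+1$ vertices, with equality if they are connected.

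\begin{lemma}\label{lem:template}
There is an $r$-uniform hypertree $\T$ with $m$ edges whose vertices are a set $F$ of $d$ \emph{free} vertices and $s=hm-d+1\ge2$ \emph{anchors} of degree one, with the following properties. Write $E(J)$ for the set of edges meeting $J\subseteq F$.
\begin{enumerate}
\item[(i)] $|E(J)|\ge\tau|J|$ for all $J\subseteq F$, and $|E(J)|\ge\tau|J|+1/d$ if $\emptyset\ne J\ne F$.
\item[(ii)] Any $l$ edges together contain at least $l/\tau$ free vertices. In particular, every edge contains one.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent edge $j\in[m]$ by the interval $(j-1,j)$, and free vertex $i\in[d]$ by $((i-1)\tau,i\tau)$. Put a free vertex in an edge when their intervals meet. By coprimality, these two partitions of $(0,m)$ share no interior endpoint. The incidence graph is therefore connected with $m+d-1$ incidences, so it is a tree. Since $\tau>1/h$, each edge has at most $h+1=r$ free vertices. Fill each edge up to size $r$ with new anchors. Their number is $rm-(m+d-1)=s$, and $s\ge2$ because $hm>d$.

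Property (ii) and the first part of (i) follow by comparing lengths. If $\emptyset\ne J\ne F$, then some edge interval meets both an interval from $J$ and one from $F\setminus J$. So $|E(J)|-\tau|J|$ is positive, and it is a multiple of $1/d$.
\end{proof}

Designate one anchor as the \emph{root}, and let $e_1$ be its edge. Let $c_0=(b-a)\min\{1,\tau-\tau_0\}$, and fix $\eta>0$ such that
\begin{equation}\label{eq:eta}
\kappa+(s+1)\eta<\min\{\delta,\xi\},\qquad hm\eta\le c_0/4,\qquad ((s+1)hm+1)\eta\le\nu/d.
\end{equation}
Set
\[
K_0=n^{\kappa+\eta},\qquad K=\lceil K_0\log n\rceil,\qquad D=\lceil n^{\kappa+(s+1)\eta}\rceil,\qquad M=\lceil8s/c_0\rceil.
\]
Fix a set $U\ni1$ of size $\lceil K_0/\rho\rceil=o(n)$. Fix also disjoint sets $V_1,\dots,V_M\subseteq[n]\setminus U$, each of size $\lfloor n/(2M)\rfloor$.

\begin{definition}
Let $v\in A\subseteq U$. A \emph{witness of color $c$ for $v$ over $A$} is the image of $\T$ under an injection that sends the root to $v$, the anchors into $A$ and the free vertices into $V_c$. We say that $A$ \emph{supports} $v$ if $Y$ contains such a witness for every $c\in[M]$. A \emph{core} is a set $A\subseteq U$ that contains vertex $1$ and supports each of its vertices. For $B\subseteq U$, let $G(B)$ be the indicator that $B$ contains a core of size at most $K$.
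\end{definition}

A union of cores is a core. We first show that $G(U)$ estimates $\theta_1$, and then approximate it by a polynomial.

\subsubsection{Accuracy of the search}

\begin{lemma}\label{lem:null}
Condition on $\theta_U=(\theta_i)_{i\in U}$. Let $A\subseteq U$ with $|A|\le4K$, and let $W\subseteq A\setminus S$. The probability that $A$ supports every vertex of $W$ is at most $n^{-4|W|}$.
\end{lemma}

\begin{proof}
Given $\theta_U$, different colors involve disjoint sets of labels and of edges, and are independent. By the choice of $M$, it suffices to prove the bound $n^{-c_0|W|/(2s)}$ for a single color $c$.

Suppose that every vertex of $W$ has a witness of color $c$ over $A$ in $Y$. We extract $R=\lceil|W|/s\rceil$ subhypergraphs of $Y$, called \emph{pieces}. At each step, let $O$ consist of $A$ and the vertices of the earlier pieces. Then $|O|\le4K(1+d)$. Let $v$ be the least vertex of $W$ that lies in no earlier piece. It exists because a piece will have at most $s$ vertices in $U$.

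Take a witness for $v$, and call a free vertex \emph{new} if its image is outside $O$. Starting from $J=\emptyset$, repeatedly add to $J$ any new free vertex that lies in an edge of $E_J:=\{e_1\}\cup E(J)$. The next piece is the image of the final $E_J$. The set $E_J$ is connected, so it has $h|E_J|-|J|$ vertices other than the root and $J$, and all of these are mapped into $O$. Each edge of the piece contains $v$ or a vertex outside $O$, so it belongs to no earlier piece. We also record the set $J_0\subseteq J$ of vertices whose images are not planted.

Now take a union bound over the possible sequences of pieces with their sets $J,J_0$. Different steps prescribe the labels of different vertices and require different edges. Given $\theta$, every edge is present with probability at most $q_1$, and the images of $\{e_1\}\cup E(J_0)$ are present with probability $q_0$ each. The union bound therefore factors over the steps. Given the past, a choice of $(J,J_0)$ contributes at most
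\[
(n\rho)^{|J|}\,q_1^{|E_J|}\,|O|^{h|E_J|-|J|}\ \cdot\ \rho^{-|J_0|}(q_0/q_1)^{|\{e_1\}\cup E(J_0)|}.
\]
By \eqref{eq:exp} and Lemma~\ref{lem:template}(i), the factor before the dot is at most $n^{hm\eta+o(1)}$. The factor after it is $n^{-(b-a)+o(1)}$ if $J_0=\emptyset$. Otherwise it is at most $n^{-(b-a)(\tau-\tau_0)|J_0|+o(1)}$, again by Lemma~\ref{lem:template}(i). There are $O(1)$ pairs $(J,J_0)$, so by \eqref{eq:eta} each step contributes at most $n^{-c_0/2}$. The total is at most $n^{-c_0R/2}$.
\end{proof}

We use Janson's inequality \cite[Theorem 2.14]{JLR00} in the following form. Let $\Gamma$ be a random set with independent elements, and consider a family of sets $\alpha$. Put $\mu=\sum_\alpha\Pb(\alpha\subseteq\Gamma)$. Let $\Sigma$ be the sum of $\Pb(\alpha\cup\alpha'\subseteq\Gamma)$ over ordered intersecting pairs, including $\alpha=\alpha'$. Then $\Gamma$ contains no member of the family with probability at most $\exp(-\mu^2/(2\Sigma))$.

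\begin{lemma}\label{lem:search}
$\Pb(G(U)\ne\theta_1)\le3n^{-3}$.
\end{lemma}

\begin{proof}
By Chernoff bounds, outside an event of probability $\exp(-n^{\Omega(1)})$ we have $K_0/2\le|S\cap U|\le K$ and $|S\cap V_c|\ge n\rho/(4M)$ for all $c$.

Suppose that $|S\cap U|\le K$, $\theta_1=0$ and $G(U)=1$. Take a core $A$ of size at most $K$, and let $W=A\setminus S\ni1$. Then $W\cup(S\cap U)$ has size at most $2K$ and supports every vertex of $W$. By Lemma~\ref{lem:null}, this happens with probability at most $\sum_{w\ge1}n^wn^{-4w}\le2n^{-3}$.

Now fix $\theta$ with $\theta_1=1$ that satisfies the bounds above. We show that $S\cap U$ is a core with probability $1-\exp(-n^{\Omega(1)})$. Fix $v\in S\cap U$ and a color $c$. Assign disjoint classes to the non-root vertices of $\T$. Anchors get subsets of $(S\cap U)\setminus\{v\}$ of size $\Theta(K_0)$, and free vertices get subsets of $S\cap V_c$ of size $\Theta(n\rho)$. Consider the witnesses for $v$ that respect these classes.

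For a nonempty set $E'$ of $l$ edges of $\T$, let $\mu(E')$ be $q_1^l$ times the product of the class sizes of its non-root vertices. Sorting pairs of witnesses by the edges they share gives $\Sigma\le\sum_{E'}\mu^2/\mu(E')$. The set $E'$ has at least $hl$ non-root vertices, of which $j\ge l/\tau$ are free. Hence $\mu(E')=\Omega((n\rho)^jq_1^lK_0^{hl-j})$, and the exponent of this bound is
\[
j(\xi-\kappa-\eta)-l(\nu-h\eta)\ \ge\ \frac l\tau(\tau\nu-\eta)-l(\nu-h\eta)=l\eta\Big(h-\frac1\tau\Big)>0.
\]
So $\mu^2/\Sigma\ge n^{\Omega(1)}$. Janson's inequality and a union bound over $v$ and $c$ finish the proof.
\end{proof}

\subsubsection{Approximation by a polynomial}

For a set function $g$, write $\hat g(A)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}g(B)$.

\begin{lemma}\label{lem:trunc}
Let $\cW$ be a family of subsets of a finite set $I$, each of size at most $N$. Let $\cW^\cup$ be the family of their unions, including $\emptyset$. Suppose that $g(B)\in[0,1]$ depends on $B\subseteq I$ only through $\{W\in\cW:W\subseteq B\}$. Then
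\[
\Big(g(I)-\sum_{A\subseteq I,\ |A|\le N}\hat g(A)\Big)^2\le4\sum_{A\in\cW^\cup,\ N<|A|\le4N}9^{|A|}.
\]
\end{lemma}

\begin{proof}
We have $g(I)=\sum_A\hat g(A)$ and $|\hat g(A)|\le2^{|A|}$. If some $i\in A$ lies in no member of $\cW$ contained in $A$, then the terms $B$ and $B\cup\{i\}$ cancel in $\hat g(A)$. So $\hat g$ is supported on $\cW^\cup$. If $|\bigcup\cW|\le N$, the left side is therefore zero.

Otherwise, adding members of $\cW$ one at a time produces $A_0\in\cW^\cup$ with $N<|A_0|\le2N$. The left side is at most $4\sum2^{|A_1|+|A_2|}$, summed over $A_1,A_2\in\cW^\cup$ of size at most $N$. Group these pairs according to $A=A_0\cup A_1\cup A_2$, and use $\sum_{A_1,A_2\subseteq A}2^{|A_1|+|A_2|}=9^{|A|}$.
\end{proof}

\begin{lemma}\label{lem:unions}
Let $B\subseteq U$ with $|B|\le K$. Then $\sum_\alpha9^{|\alpha|}\Pb(\alpha\subseteq Y)\le e^{-D}$, where $\alpha$ ranges over the unions of witnesses over $B$, of any colors and for any vertices, with $D<|\alpha|\le4D$.
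\end{lemma}

\begin{proof}
Let $l=|\alpha|$, $j=|V(\alpha)\setminus U|$ and $z=\sum_{e\in\alpha}|e\cap U|$, and define
\[
\Psi(l,j,z)=(n\rho/D)^j\,(D^hq_1)^l\,(K/D)^z.
\]
Build $\alpha$ by adding witnesses one at a time, each contributing at least one new edge. This takes at least $l/m$ steps. At a given step, let $J\subseteq F$ be the set of free vertices whose images are new. The images of $E(J)$ are then new edges.

\emph{Step 1: the probability of $\alpha$.} Let $Q\subseteq V(\alpha)\setminus U$. At each step, apply Lemma~\ref{lem:template}(i) to the part of $J$ that is mapped into $Q$. This shows that at least $\tau|Q|$ edges of $\alpha$ meet $Q$. Since $\tau>\tau_0$, we have $(q_0/q_1)^\tau\le\rho$. Summing over the set $Q$ of non-planted vertices of $\alpha$ outside $U$ gives
\[
\Pb(\alpha\subseteq Y)\le\sum_Q\rho^{j-|Q|}q_1^l(q_0/q_1)^{\tau|Q|}\le(2\rho)^jq_1^l.
\]

\emph{Step 2: the number of $\alpha$ with given $(l,j,z)$.} The vertices outside $U$ can be chosen in at most $n^j/j!\le(n/D)^je^D$ ways. Since $j\le rl\le4rD$, there are then at most $2^{rl}K^z(4rD)^{rl-z}$ ordered lists of edges. Each $\alpha$ arises from at least $l!\ge(D/e)^l$ lists. Together with Step 1, these $\alpha$ have total probability at most $C_r^l\,\Psi(l,j,z)$, for a constant $C_r$.

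\emph{Step 3: the size of $\Psi$.} We track $\Psi$ along the construction. A step with $J=F$ adds $(m,d,s)$ to $(l,j,z)$. We have $hm-d=s-1$ and $K/D=n^{-s\eta+o(1)}$. By \eqref{eq:exp}, the step multiplies $\Psi$ by
\[
n^{(s+1)(s-1)\eta-s^2\eta+o(1)}=n^{-\eta+o(1)}.
\]
A step with $J\ne F$ adds $l'\ge\tau|J|+1/d$ edges, by Lemma~\ref{lem:template}(i), or by $l'\ge1$ if $J=\emptyset$. By \eqref{eq:exp} and \eqref{eq:eta}, it multiplies $\Psi$ by at most
\[
n^{-\nu/d+(s+1)hm\eta+o(1)}\le n^{-\eta+o(1)}.
\]
Hence $\Psi(l,j,z)\le n^{-\eta l/(2m)}$ for every triple that occurs.

The sum in the lemma is therefore at most $\sum_{l>D}(rl+1)^2(9C_r)^ln^{-\eta l/(2m)}\le e^{-D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $a<b$]
Let $G_1=\sum_{A\subseteq U,\,|A|\le K}\hat G(A)$. Apply Lemma~\ref{lem:trunc} for each realization of $Y$, with $I=U$, $N=K$, and $\cW$ the family of cores of size at most $K$. For $|A|\le4K$, Lemma~\ref{lem:null} gives
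\[
\Pb(A\text{ is a core})\le\E\big[n^{-4|A\setminus S|}\big]\le(2\rho)^{|A|}.
\]
Since $\rho|U|\le K_0+1$ and $K\ge K_0\log n$, it follows that
\[
\|G(U)-G_1\|^2\le4\sum_{j>K}\binom{|U|}j(18\rho)^j\le4\sum_{j>K}\Big(\frac{18e(K_0+1)}j\Big)^j\le e^{-K}.
\]

Next fix $B\subseteq U$ with $|B|\le K$. Let $g_B(\alpha)$ be the value of $G(B)$ when the observed hypergraph is $\alpha$. It depends only on which witnesses over $B$ are contained in $\alpha$. Define the polynomial
\[
P_B(Y)=\sum_{|\alpha|\le D}\hat g_B(\alpha)Y^\alpha.
\]
Apply Lemma~\ref{lem:trunc} with $I$ the edge set of $Y$, $N=D$, and $\cW$ the family of witnesses over $B$ contained in $Y$. With Lemma~\ref{lem:unions}, this gives $\|G(B)-P_B\|^2\le4e^{-D}$.

Our estimator is
\[
f(Y)=\sum_{A\subseteq U,\ |A|\le K}\ \sum_{B\subseteq A}(-1)^{|A\setminus B|}P_B(Y).
\]
Its degree is at most $D\le n^\delta$. Since $D\ge Kn^\eta$, we have $\|f-G_1\|\le(2n+2)^K\cdot2e^{-D/2}\le e^{-K}$. Lemma~\ref{lem:search} and the triangle inequality give $\|f-\theta_1\|^2\le n^{-2}$.

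Finally, $G(U)$ can be computed by enumeration in time $n^{K+O(1)}$. Letting each vertex in turn play the role of vertex $1$ recovers $S$ with probability at least $1-3n^{-2}$, in time at most $\exp(n^\delta)$.
\end{proof}

\subsection{Comparable densities}

We now assume the hypotheses of Theorem~\ref{thm:weak}, and reset the notation. Let $\Delta=q_1-q_0\le q_0$ and $K=\lceil C_1(\lambda^{-2}\log n)^{1/h}\rceil$, for a large constant $C_1=C_1(r)$. Then $K\ge n^{\Omega(1)}$ and $K=o(n\rho)$. Fix $U\subseteq[n]\setminus\{1\}$ of size $\lceil4K/\rho\rceil$. We use only the edges inside $U\cup\{1\}$.

Define a noisy copy $Y'$ as follows. Keep each vertex of $U$ with probability $1/2$, and always keep vertex $1$. Retain $Y_e$ with probability $1/2$ if all vertices of $e$ are kept. Resample every other entry from $\Ber(q_0)$. Then $Y'$ follows the planted model with densities $q_0$ and $q_0+\Delta/2$, and its planted set $S'$ consists of the kept vertices of $S$.

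Let $\hat A$ be a $K$-subset of $U$ that spans the most edges of $Y'$, with ties broken by a fixed order. Let $G(Y')$ be the indicator that at least $\binom Kh(q_0+\Delta/5)$ edges of $Y'$ inside $\hat A\cup\{1\}$ contain vertex $1$.

\begin{lemma}\label{lem:scan}
$\Pb(G(Y')\ne\theta_1)\le n^{-3}$.
\end{lemma}

\begin{proof}
Given $S'$, Bernstein's inequality shows that a sum of $N$ distinct entries of $Y'$ is within $N\Delta/20$ of its mean, except with probability $2e^{-cN\lambda^2}$ for an absolute constant $c>0$. For large $C_1$, outside an event of probability $2n^{-K}$, this holds for the edge counts of all $K$-subsets of $U$. Also $|S'\cap U|\ge K$, except with probability $e^{-K/4}$.

On these events, compare $\hat A$ with a $K$-subset of $S'\cap U$. It follows that at least $4/5$ of the $r$-subsets of $\hat A$ lie in $S'$, and hence so do at least $4/5$ of its $h$-subsets. Given $S'$, the edges through vertex $1$ are independent of $\hat A$. The count that defines $G$ has mean $\binom Khq_0$ if $\theta_1=0$, and mean at least $\binom Kh(q_0+2\Delta/5)$ if $\theta_1=1$. Bernstein's inequality with $N=\binom Kh$ bounds the remaining error by $2n^{-4}$, for large $C_1$.
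\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}(b)]
The algorithm computes $G(Y')$ with each vertex in the role of vertex $1$. This takes time $n^{K+O(1)}=\exp(O(D_\star))$.

To construct the polynomial, let $\chi_e=(Y_e-q_0)/\sqrt{q_0(1-q_0)}$, and expand $G=\sum_\alpha c_\alpha\chi^\alpha$. The monomials $\chi^\alpha$ are orthonormal under the i.i.d.\ $\Ber(q_0)$ law, so $\sum_\alpha c_\alpha^2\le1$. For $A\subseteq U$, set
\[
H_A=\sum_{\alpha:\ V(\alpha)\cap U=A}2^{-|\alpha|}c_\alpha\chi^\alpha.
\]
The function $H=\sum_AH_A$ is the average of $G$ under edge resampling alone, so it takes values in $[0,1]$. Moreover,
\[
\bar G:=\E[G(Y')\mid Y]=\sum_A2^{-|A|}H_A.
\]
By Jensen's inequality and Lemma~\ref{lem:scan}, $\|\bar G-\theta_1\|^2\le n^{-3}$. Put $K'=30K$, and define
\[
f(Y)=\sum_{\alpha:\ |V(\alpha)\cap U|\le K',\ |\alpha|\le D}2^{-|V(\alpha)\cap U|-|\alpha|}c_\alpha\chi^\alpha.
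\]
We bound the errors of the two truncations. Write $\|\cdot\|_\theta$ for the $L^2$ norm given $\theta$, and $S_U=S\cap U$.

\emph{Truncation in the vertices.} For $B\subseteq S_U$, the sum $\sum_{A\cap S_U\subseteq B}H_A$ is obtained from $H$ by averaging, under $\Ber(q_0)$, over all edges that meet $S_U\setminus B$. So it takes values in $[0,1]$. By inclusion--exclusion, for every $Q\subseteq S_U$ we have the pointwise bound
\[
\Big|\sum_{A:\ A\cap S_U=Q}H_A\Big|\le2^{|Q|}.
\]
The terms of this sum are orthogonal given $\theta$. Indeed, two such sets $A$ differ in a non-planted vertex, and $\chi_e$ has mean zero on every edge through that vertex. Consequently
\[
\Big\|\sum_{A:\ A\cap S_U=Q,\ |A|>K'}2^{-|A|}H_A\Big\|_\theta\le2^{-K'}2^{|Q|}.
\]
Sum over $Q$, square, and average over $\theta$. Since $\rho|U|\le5K$, we obtain
\[
\Big\|\sum_{|A|>K'}2^{-|A|}H_A\Big\|^2\le4^{-K'}\,\E\big[9^{|S_U|}\big]\le4^{-30K}e^{40K}\le e^{-K}.
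\]

\emph{Truncation in the edges.} Given $\theta$, each $\chi_e$ has mean $0$ or $\lambda$, and variance at most $2$. Hence, for all real $x,y$,
\[
\|x+y\chi_e\|_\theta^2\le(1+\lambda^2)(x^2+3y^2).
\]
This is an inequality between positive semidefinite matrices, and so it is preserved by tensor products. For $|A|\le K'$, the function $H_A$ involves at most $(K'+1)^r$ edges. Its part of degree greater than $D$ therefore has squared norm at most
\[
(1+\lambda^2)^{(K'+1)^r}\sum_{|\alpha|>D}(3/4)^{|\alpha|}c_\alpha^2\le e^{\lambda^2(K'+1)^r}(3/4)^D.
\]
There are at most $(n+1)^{K'}$ such sets $A$, and $\lambda^2(K'+1)^r=O_r(K\log n)$. Take $D=\lceil C_2K\log n\rceil=O_r(D_\star)$ with $C_2=C_2(r)$ large. Then this truncation changes the estimator by at most $e^{-K}$ in norm.

The triangle inequality now gives $\|f-\theta_1\|^2\le n^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $a\ge b$]
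If $q_1\le2q_0$, apply Theorem~\ref{thm:weak}(b), noting that $D_\star=n^{\delta_\star+o(1)}$. For large $n$, the case $q_1>2q_0$ can occur only if $a=b$. In that case, retain each entry with probability $q_0/(q_1-q_0)$ and otherwise resample it from $\Ber(q_0)$. This lowers $q_1$ to $2q_0$ and preserves the exponents in \eqref{eq:scaling}. Averaging the resulting estimator over the resampling gives a polynomial in $Y$ of no larger degree and, by Jensen's inequality, no larger error.
\end{proof}

\begin{thebibliography}{BCCFV10}
\bibitem[BCCFV10]{BCCFV10} A. Bhaskara, M. Charikar, E. Chlamtac, U. Feige and A. Vijayaraghavan. Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph. \emph{STOC}, 201--210, 2010. arXiv:1001.2891.
\bibitem[Cd21]{CdO21} D. Choo and T. d'Orsi. The complexity of sparse tensor PCA. \emph{NeurIPS} 34, 7993--8005, 2021.
\bibitem[DKWB23]{DKWB} Y. Ding, D. Kunisky, A. S. Wein and A. S. Bandeira. Subexponential-time algorithms for sparse PCA. \emph{Foundations of Computational Mathematics}, 2023. arXiv:1907.11635.
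\bibitem[DMW25]{DMW25} A. Dhawan, C. Mao and A. S. Wein. Detection of dense subhypergraphs by low-degree polynomials. \emph{Random Structures \& Algorithms} 66(1):e21279, 2025.
\bibitem[FJSW26]{FJSW26} D. Fu, C. Jones, Y. Sohn and A. S. Wein. Degree-$o(n)$ optimality of approximate message passing. arXiv:2611.35830, 2026.
\bibitem[FS26]{FS26} D. Fu and Y. Sohn. Low-degree estimation thresholds in planted hypergraphs and tensor PCA. arXiv:2605.30113, 2026.
\bibitem[J{\L}R00]{JLR00} S. Janson, T. {\L}uczak and A. Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem[JPRX23]{JPRX23} C. Jones, A. Potechin, G. Rajendran and J. Xu. Sum-of-squares lower bounds for densest $k$-subgraph. arXiv:2303.17506, 2023.
\bibitem[Li26]{Li26} Z. Li. Algorithmic contiguity from low-degree heuristic II: predicting detection-recovery gaps. arXiv:2604.17410, 2026.
\bibitem[LN90]{LN90} N. Linial and N. Nisan. Approximate inclusion-exclusion. \emph{Combinatorica} 10(4):349--365, 1990.
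\bibitem[LZ22]{LZ22} Y. Luo and A. R. Zhang. Tensor clustering with planted structures: statistical optimality and computational limits. \emph{Annals of Statistics} 50(1):584--613, 2022.
\bibitem[SW22]{SW22} T. Schramm and A. S. Wein. Computational barriers to estimation from low-degree polynomials. \emph{Annals of Statistics} 50(3):1833--1858, 2022.
\bibitem[SW25]{SW25} Y. Sohn and A. S. Wein. Sharp phase transitions in estimation with low-degree polynomials. arXiv:2502.14407, 2025.
\bibitem[Wei25]{Wein25} A. S. Wein. Computational complexity of statistics: new insights from low-degree polynomials. arXiv:2506.10748, 2025.
\end{thebibliography}

\end{document}
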